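\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\gst}{\gamma_{\mathrm{t2}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Semitotal Domination in Graphs of Minimum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dominating set $D$ of a graph $G$ is semitotal if each vertex of $D$ is at
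distance at most two from another vertex of $D$. The smallest size of such a
set is the semitotal domination number $\gst(G)$. Goddard, Henning and McPillan
conjectured that $\gst(G)\le 2n/5$ for every connected graph $G\ne K_4$ of
order $n$ and minimum degree at least three. We prove this conjecture and show
that the value $\lfloor 2n/5\rfloor$ is attained for every $n\ge5$. The bound
follows from a strengthening of the McCuaig--Shepherd theorem on domination in
graphs of minimum degree two. The proof uses boundary states at bridges, a
contracted multigraph whose matchings lift to local switches, and the
Gallai--Edmonds decomposition.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $G$ be a finite simple graph without isolated vertices. A set
$D\subseteq V(G)$ \emph{dominates} $G$ if each vertex lies in $D$ or is adjacent
to a member of $D$. If, in addition, each vertex of $D$ is at distance at most
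two from another vertex of $D$, then $D$ is a \emph{semitotal dominating set}.
The \emph{semitotal domination number} $\gst(G)$ is the least size of such a
set. It lies between the domination number $\gamma(G)$ and the total domination
number of $G$.

The parameter is due to Goddard, Henning and McPillan~\cite{GHM}. They proved
that $\gst(G)\le n/2$ for connected graphs of order $n\ge4$, and they described
the trees and the graphs of minimum degree two for which equality holds.
Henning and Marcon~\cite{HM1} compared $\gst$ with the matching number, and
Henning and Pandey~\cite{HP} studied its algorithmic complexity.

For ordinary domination, McCuaig and Shepherd~\cite{MS} proved that
$\gamma(G)\le 2n/5$ for connected graphs of minimum degree at least two, apart
from seven graphs of order four or seven. Reed~\cite{Reed} proved that
$\gamma(G)\le 3n/8$ when the minimum degree is at least three. For semitotal
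domination in the latter class, the following was proposed in~\cite{GHM}.

\begin{conjecture*}[Goddard--Henning--McPillan]
If $G\ne K_4$ is a connected graph of order $n$ and minimum degree at least
three, then $\gst(G)\le 2n/5$.
\end{conjecture*}

Later work has concentrated on claw-free graphs. Henning and Marcon~\cite{HM2}
obtained the bound $4n/11$ for connected claw-free cubic graphs of order
$n\ge10$, and Zhu, Shao and Xu~\cite{ZSX} lowered it to $n/3$. Chen, Chen and
Xu~\cite{CCX} proved the bound $4n/11$, with one exception, for connected
claw-free graphs of order $n\ge6$ and minimum degree at least three; see
also~\cite{CLX}. We know of no earlier proof of the conjecture in general. Our
main result settles it and gives the exact maximum for every order.

\begin{theorem}\label{thm:main}
Every connected graph $G\ne K_4$ of order $n$ and minimum degree at least three
satisfies
\[
 \gst(G)\le\left\lfloor\frac{2n}{5}\right\rfloor .
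\]
For each $n\ge5$, equality holds for some such graph.
\end{theorem}

\begin{corollary}\label{cor:main}
If $G$ has order $n$, minimum degree at least three, and exactly $q$ components
isomorphic to $K_4$, then $\gst(G)\le 2(n+q)/5$.
\end{corollary}

\begin{proof}
We have $\gst(K_4)=2=2(4+1)/5$. Apply Theorem~\ref{thm:main} to the other
components and add.
\end{proof}

When $n=5k\ge10$, an extremal graph is obtained from $k$ copies of $K_4$ by
subdividing one edge of each copy and joining the $k$ new vertices in a path.
Section~\ref{sec:completion} verifies this and treats the other orders.

We deduce the upper bound from a theorem on graphs of minimum degree two.

\begin{theorem}\label{thm:two}
Let $H$ be a connected graph of order $n\notin\{4,7\}$ and minimum degree at
least two. Then $H$ has a dominating set $D$ with $|D|\le 2n/5$ such that each
vertex of $D$ whose degree in $H$ is at least three is at distance at most two
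from another vertex of $D$.
\end{theorem}

Thus the McCuaig--Shepherd bound survives when the semitotal condition is
imposed at all vertices of degree at least three. The condition cannot be
imposed at vertices of degree two as well, since $\gst(C_6)=3$.

The argument runs in three stages. First, we observe that the sets in
Theorem~\ref{thm:two} keep their defining property when edges are added. We may
therefore delete edges until the graph consists essentially of paths of
degree-two vertices between vertices of larger degree. We select these larger
vertices and contract the paths to obtain a multigraph. Each edge of a matching
in this multigraph lifts to a switch along one path and saves one vertex.

Second, we study bridges, where deleting an edge may cut off one of the small
graphs for which the bound fails. Two boundary states describe such a side, and
both persist when the side is extended by three vertices. This allows us to
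replace the side by a $4$-cycle. Third, the Gallai--Edmonds decomposition shows
that the contracted multigraph has a large enough matching.

Our Gallai--Edmonds step and some terminology follow the work of Lu and Wu~\cite{LW} on paired domination
in cubic bipartite graphs. They lift and switch a matching of a contracted
multigraph, control its deficiency by the Gallai--Edmonds decomposition, and
carry boundary states along extensions at two-edge cuts. They contract a
perfect matching, which our graphs need not have. The passage to edge-minimal
graphs, and the special role of pendant $4$-cycles, go back to McCuaig and
Shepherd~\cite{MS}. Multigraphs obtained by suppressing vertices of degree two
also occur in recent work on cubic graphs~\cite{DH,CSZ}. The count in
Lemma~\ref{lem:matching} is of a kind that is standard for matchings in graphs
of bounded degree; see, for instance,~\cite{BDDFK}.

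The new ingredients are the monotone form of the problem given by
Theorem~\ref{thm:two}, and the translation of the semitotal condition into a
matching problem. The Gallai--Edmonds theorem is the only external result that
the proof uses. Section~\ref{sec:prelim} contains the gluing and switching
lemmas, Section~\ref{sec:boundary} deals with bridges, and
Section~\ref{sec:global} completes the proofs. The small graphs are checked in
the appendix.

\section{Preliminaries and contraction}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and simple. Multigraphs may have loops and parallel edges. A
loop contributes two to the degree of its vertex and belongs to no matching. We
write $|H|$ for the order of $H$, $\delta(H)$ for its minimum degree, $d_H(v)$
for the degree of $v$, and $\nu(H)$ for the size of a maximum matching. A
\emph{branch vertex} is a vertex of degree at least three.

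If $xy$ is a bridge of a connected graph $H$, the two components of $H-xy$ are
its \emph{sides}. For a graph $A$ and a vertex $x\in V(A)$, let $A^x$ be the
graph obtained by adding one new vertex, adjacent only to $x$.

\subsection{Admissible sets}

\begin{definition}\label{def:admissible}
Let $D\subseteq V(H)$ and $v\in D$. A \emph{witness} of $v$ is a vertex of
$D\setminus\{v\}$ at distance at most two from $v$. The set $D$ is
\emph{admissible} if it dominates $H$ and every branch vertex in $D$ has a
witness. Let $\sigma(H)$ be the least size of an admissible set.
\end{definition}

If $\delta(H)\ge3$, then $\sigma(H)=\gst(H)$. In a path or a cycle on $k$
vertices every dominating set is admissible, so $\sigma=\lceil k/3\rceil$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $H_1,\ldots,H_t$ be subgraphs of $H$ whose vertex sets cover $V(H)$, and let
$D_i$ be admissible in $H_i$. Then $D=D_1\cup\cdots\cup D_t$ dominates $H$, and
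every branch vertex of $H$ that lies in exactly one $D_i$ has a witness in $D$.

In particular, if the $H_i$ are vertex-disjoint, then $D$ is admissible and
$\sigma(H)\le\sum_i\sigma(H_i)$. A set that is admissible in a spanning subgraph
of $H$ is admissible in $H$.
\end{lemma}

\begin{proof}
Domination is clear. Let $v$ be a branch vertex of $H$ that lies in $D_i$ and in
no other $D_j$. If $v$ is a branch vertex of $H_i$, it has a witness in $D_i$.
Otherwise some edge $vu$ of $H$ is not an edge of $H_i$. Choose $j$ with
$u\in V(H_j)$, and choose $w\in D_j$ with $w=u$ or $wu\in E(H_j)$. If $w=v$, then
$j=i$ and $vu\in E(H_i)$, a contradiction. Hence $w$ is a witness of $v$.
\end{proof}

\subsection{Exceptional graphs}

\begin{definition}\label{def:exceptional}
Take a $4$-cycle $Q=q_0q_1q_2q_3q_0$, a disjoint path $P=p_1p_2p_3$, and the
edge $p_1q_0$. Form $B_1$, $B_2$ and $B_3$ by adding the edge $p_3q_0$, $p_3q_2$
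and $p_3p_1$, respectively. A graph is \emph{exceptional} if it has a spanning
subgraph isomorphic to one of $C_4$, $C_7$, $B_1$, $B_2$, $B_3$.

Put $\eps(F)=2$ if $F$ is exceptional of order four, $\eps(F)=1$ if $F$ is
exceptional of order seven, and $\eps(F)=0$ otherwise.
\end{definition}

The following lemma is a finite check, carried out in
Appendix~\ref{app:check}.

\begin{lemma}\label{lem:rooted}
Let $F$ be an exceptional graph of order $3j+1$, and let $x\in V(F)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The graph $F$ has an admissible set of size $j+1$ that contains $x$ and a
witness of $x$.
\item The graph $F^x$ has an admissible set of size $j+1$ that contains the new
vertex.
\end{enumerate}
In particular, $5\sigma(F)\le 2|F|+\eps(F)$.
\end{lemma}

\subsection{Threads and switching}\label{sec:switching}

In this subsection $H$ is connected, $\delta(H)\ge2$, and $H$ is not a cycle. An
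\emph{open thread} is a path between two branch vertices whose inner vertices
have degree two. A \emph{closed thread} is a cycle with exactly one branch
vertex, which counts as both of its ends; its other vertices are its inner
vertices. The threads partition $E(H)$. A thread with $k$ inner vertices is a
\emph{$k$-thread}, and closed threads have $k\ge2$. We write $H-T$ for the graph
obtained by deleting the edges and inner vertices of a thread $T$.

\begin{definition}\label{def:reduced}
A \emph{square} is a closed $3$-thread whose end has degree three and is
adjacent to another branch vertex. The edge between these two branch vertices is
the \emph{stem} of the square. Let $W$ be the set of branch vertices that lie on
no square. The graph $H$ is \emph{reduced} if the following hold.
\begin{enumerate}[label=\textnormal{(R\arabic*)},leftmargin=3.2em]
\item Every stem has an end in $W$.
\item Every $k$-thread with $k\equiv0\pmod3$ is a square or a stem.
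\item If a vertex of $W$ has degree three and lies on a closed thread, then it is
an end of a $1$-thread.
\end{enumerate}
\end{definition}

Let $H$ be reduced. A thread that is neither a square nor a stem is
\emph{ordinary}. Both ends of an ordinary thread $T$ lie in $W$, and its number
$k_T$ of inner vertices is not divisible by three. Distinct squares are
vertex-disjoint. If there are $s$ squares, then
\begin{equation}\label{eq:order}
 |H|=|W|+4s+\sum_T k_T,
\end{equation}
where, here and below, the sum runs over the ordinary threads. Let $W_1$ be the
set of ends of $1$-threads, and put $W_2=W\setminus W_1$.

\begin{definition}\label{def:contraction}
Let $Z$ contain one new vertex $z_T$ for each ordinary thread $T$ with $k_T\ge4$
and $k_T\equiv1\pmod3$. The \emph{contraction} of $H$ is the multigraph $M$ on
$W_2\cup Z$ with the following edges.
\begin{enumerate}[label=\textnormal{(\alph*)}]
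\item If $k_T\equiv2\pmod3$ and both ends of $T$ lie in $W_2$, then an edge joins
these ends. It is a loop when $T$ is closed.
\item Each $z_T\in Z$ is joined to each end of $T$ that lies in $W_2$. If $T$ is
closed and its end lies in $W_2$, this gives two parallel edges.
\end{enumerate}
\end{definition}

\begin{lemma}[Switching]\label{lem:switch}
Let $H$ be a reduced graph with contraction $M$, and put
$b=|W|+s+\sum_T\lfloor k_T/3\rfloor$. Then
\[
 \sigma(H)\le b+|W_2|-\nu(M).
\]
\end{lemma}

\begin{proof}
Let $N$ be a maximum matching of $M$. Suppose that it has $\alpha$ edges of type
(a) and $\beta$ edges of type (b). Write each ordinary thread $T$ as
$vu_1\cdots u_kw$. If $N$ has an edge at $z_T$, choose the direction of $T$ so
that this edge is $z_Tw$.

Select all vertices of $W$. On each square, select the vertex opposite to its
branch vertex. On each ordinary thread, select
$u_3,u_6,\ldots,u_{3\lfloor k/3\rfloor}$. We have selected $b$ vertices. They
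dominate $H$: by (R1), the branch vertex of a square is dominated through its
stem, and on an ordinary thread the ends dominate $u_1$ and $u_k$. The selected
branch vertices are exactly those of $W$.

The two ends of a $1$-thread are distinct, so they are witnesses of each other.
This takes care of $W_1$. If $z_Tw\in N$, then $k\ge4$ and $k\equiv1\pmod3$, so
$u_{k-1}$ is selected and is a witness of $w$.

If a thread $T$ gives an edge of type (a) in $N$, then $k\equiv2\pmod3$.
\emph{Switch} $T$ by replacing its selected inner vertices with
$u_2,u_5,\ldots,u_k$. This costs one more vertex and preserves domination. Now
$u_2$ is a witness of $v$ and $u_k$ is a witness of $w$.

Finally, for each of the $|W_2|-2\alpha-\beta$ vertices of $W_2$ not covered by
$N$, select one of its neighbors. The vertex and this neighbor are witnesses of
each other. The resulting set is admissible, and its size is at most
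$b+\alpha+(|W_2|-2\alpha-\beta)=b+|W_2|-\nu(M)$.
\end{proof}

\section{Boundary states at bridges}\label{sec:boundary}

\subsection{Two boundary states}

If $A$ is the side of a bridge $xy$ that contains $x$, we identify the new vertex
of $A^x$ with $y$. The two states that we need record which end of the bridge is
selected.

\begin{definition}\label{def:flexible}
Let $A$ be a graph of order $3j+1$ with $j\ge1$, let $x\in V(A)$, and let $y$ be
the new vertex of $A^x$. The pair $(A,x)$ is \emph{flexible} if $A^x$ has
admissible sets $D_x$ and $D_y$, each of size at most $j+1$, such that
\[
 x\in D_x,\qquad y\notin D_x,\qquad y\in D_y .
\]
The \emph{three-vertex extension} of $(A,x)$ is the pair $(A',y_2)$, where $A'$
is obtained from $A$ by attaching a path $xyy_1y_2$ with three new vertices.
\end{definition}

\begin{lemma}\label{lem:flexible}
The pair $(A,x)$ is flexible in each of the following cases.
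\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The graph $A$ is exceptional.
\item The graph $A$ has order $3j+1\ge4$ and has a Hamiltonian path starting at
$x$.
\item The pair $(A,x)$ is the three-vertex extension of a flexible pair.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the two sets of Lemma~\ref{lem:rooted} serve as $D_x$ and $D_y$. The
first remains admissible in $A^x$ because it contains a witness of $x$.

In case (ii), the graph $A^x$ has a Hamiltonian path on $3j+2$ vertices that
begins with $y,x$. Let $D_y$ consist of the vertices in positions
$1,4,\ldots,3j+1$, and let $D_x$ consist of those in positions
$2,5,\ldots,3j+2$. Both sets dominate the path, so they are admissible in $A^x$
by Lemma~\ref{lem:glue}.

For (iii), let $(A',y_2)$ extend a flexible pair $(A,x)$, and let $y_3$ be the
new vertex of $(A')^{y_2}$. The sets $D_x\cup\{y_2\}$ and $D_y\cup\{y_3\}$
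dominate this graph. They are admissible because it has the same branch vertices
as $A^x$.
\end{proof}

\subsection{Replacing a flexible side}

\begin{lemma}\label{lem:replace}
Let $xy$ be a bridge of a connected graph $H$, with sides $A\ni x$ and $B\ni y$.
Suppose that $(A,x)$ is flexible and $|A|=3j+1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $B$ is exceptional, then $\sigma(H)\le(|H|+1)/3$.
\item Let $H'$ be obtained from $B$ by adding a $4$-cycle $C=x'uwu'x'$ and the
edge $x'y$. Then $\sigma(H)\le\sigma(H')+j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $|B|=3i+1$. Lemma~\ref{lem:rooted}(i) gives an admissible set of
$B$ of size $i+1$ that contains $y$ and a witness of $y$. Its union with $D_y$ is
admissible in $H$, by Lemma~\ref{lem:glue} applied to $B$ and $A^x$. This union
has at most $i+j+1=(|H|+1)/3$ vertices.

For (ii), let $D'$ be a minimum admissible set of $H'$, and put
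$D_B=D'\cap V(B)$. The vertices of $B$ have the same degrees and mutual distances
in $H$ as in $H'$. The vertices of $A$ have the same degrees in $H$ as in $A^x$.

Suppose first that $D'$ has at least two vertices on $C$, and put
$D=D_B\cup D_x$. Since $x$ dominates $y$, the set $D$ dominates $H$. A vertex of
$D_B$ with a witness on $C$ is equal or adjacent to $y$, so $x$ is now a witness
for it. Thus $D$ is admissible, and $|D|\le|D'|-2+(j+1)$.

Otherwise a single vertex of $C$ dominates $u$, $w$ and $u'$, and this vertex
must be $w$. As $x'$ is dominated, we have $y\in D_B$. The vertex $w$ is at
distance at least three from $B$, so it neither dominates nor is a witness of any
vertex of $B$. Hence $D_B\cup D_y$ is admissible in $H$. It has at most
$|D'|-1+j$ vertices.
\end{proof}

\section{A matching bound and the main proof}\label{sec:global}

\subsection{The Gallai--Edmonds count}

We need the following consequence of the Gallai--Edmonds
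theorem~\cite[Theorem~3.2.1]{LP}. Every graph $M$ has a vertex set $X$ such that
\begin{equation}\label{eq:GE}
 \nu(M)=|X|+\sum_K\left\lfloor\frac{|K|}{2}\right\rfloor ,
\end{equation}
where $K$ runs over the components of $M-X$. Loops and parallel edges affect
neither side of~\eqref{eq:GE}, so the statement also holds for multigraphs.

\begin{lemma}\label{lem:matching}
Let $M$ be a multigraph. For each vertex $v$, let $c(v)\ge\max\{3,d_M(v)\}$ be an
integer, and assume that $c(v)\ge4$ whenever $v$ has a loop. Then
\[
 5\nu(M)\ge 2|E(M)|-\sum_{v\in V(M)}\bigl(3c(v)-8\bigr).
\]
\end{lemma}

\begin{proof}
Choose $X$ as in~\eqref{eq:GE}. Each edge has an end in $X$ or lies in a
component of $M-X$. The right side of the claimed inequality is therefore at most
\[
 \sum_{v\in X}\bigl(2d_M(v)-3c(v)+8\bigr)+\sum_K\varphi(K),
 \qquad
 \varphi(K)=\sum_{v\in V(K)}\bigl(d_K(v)-3c(v)+8\bigr).
\]
Each $v\in X$ contributes at most $8-c(v)\le5$. By~\eqref{eq:GE}, it remains to
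show that $\varphi(K)\le5\lfloor|K|/2\rfloor$ for each component $K$.

Each term of $\varphi(K)$ is at most $8-2c(v)\le2$. If $|K|\notin\{1,3\}$, this
gives $\varphi(K)\le2|K|\le5\lfloor|K|/2\rfloor$. If $|K|=3$, then
$\varphi(K)=6$ would force all three vertices to have degree three in $K$, which
parity forbids. So $\varphi(K)\le5$. Finally, let $V(K)=\{v\}$. If $v$ has no
loop, then $\varphi(K)=8-3c(v)<0$. If it has a loop, then
$\varphi(K)\le8-2c(v)\le0$.
\end{proof}

\subsection{Reduced graphs}

\begin{proposition}\label{prop:reduced}
Every reduced graph $H$ satisfies $5\sigma(H)\le2|H|$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:switching}. By~\eqref{eq:order},
\begin{equation}\label{eq:surplus}
 2|H|-5b=-3|W|+3s+\sum_T\bigl(2k_T-5\lfloor k_T/3\rfloor\bigr).
\end{equation}
Give each stem the budget $3$, and give each ordinary thread $T$ the budget
$2k_T-5\lfloor k_T/3\rfloor$. The latter equals $2$ if $k_T=1$, is at least $3$
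if $k_T\ge4$ and $k_T\equiv1\pmod3$, and is at least $4$ if $k_T\equiv2\pmod3$.

Each stem and each ordinary thread pays its ends in $W$, a closed thread paying
its end twice. An end in $W_1$ is paid $1$. An end in $W_2$ is paid $2$ if the
thread gives rise to an edge of $M$ at that end, and $3$ otherwise. In addition,
a thread $T$ for which $z_T$ exists pays $1-d_M(z_T)$ to $z_T$; this amount may
be negative.

No budget is exceeded. A stem has only one end in $W$ and pays at most $3$. A
$1$-thread pays $1+1$. A thread with $k_T\equiv2\pmod3$ pays $2+2$ if both ends
are in $W_2$, and at most $3+1$ otherwise. If $z_T$ exists and $d=d_M(z_T)$, then
$T$ pays $2d+(2-d)+(1-d)=3$.

A vertex $v\in W_1$ receives $d_H(v)\ge3$, and a vertex $v\in W_2$ receives
$3d_H(v)-d_M(v)$. Hence~\eqref{eq:surplus} gives
\[
 2|H|-5b\ge\sum_{v\in W_2}\bigl(3d_H(v)-d_M(v)-3\bigr)
 +\sum_{z\in Z}\bigl(1-d_M(z)\bigr).
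\]
Put $c(v)=d_H(v)$ for $v\in W_2$ and $c(z)=3$ for $z\in Z$. Subtracting $5|W_2|$
from both sides, we obtain
\begin{equation}\label{eq:final}
 2|H|-5(b+|W_2|)\ge\sum_{v\in V(M)}\bigl(3c(v)-8\bigr)-2|E(M)|.
\end{equation}

We have $c(v)\ge\max\{3,d_M(v)\}$ for every vertex of $M$. A vertex with a loop
lies in $W_2$ and on a closed thread, so by (R3) its degree in $H$ is at least
four. Thus Lemma~\ref{lem:matching} applies, and the right side
of~\eqref{eq:final} is at least $-5\nu(M)$. By Lemma~\ref{lem:switch},
$5\sigma(H)\le5(b+|W_2|-\nu(M))\le2|H|$.
\end{proof}

\subsection{A smallest counterexample}

Exceptional graphs have order four or seven, so the next result implies
Theorem~\ref{thm:two}.

\begin{theorem}\label{thm:precise}
If $H$ is connected and not exceptional, and $\delta(H)\ge2$, then
$5\sigma(H)\le2|H|$.
\end{theorem}

\begin{proof}
Suppose not. Choose a counterexample $H$ of least order $n$ and, subject to this,
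with fewest edges. By this choice and Lemma~\ref{lem:rooted}, every connected
graph $F$ with $\delta(F)\ge2$ and $|F|<n$ satisfies
\begin{equation}\label{eq:induction}
 5\sigma(F)\le2|F|+\eps(F).
\end{equation}
Since $5\lceil n/3\rceil\le2n$ for all $n\ge3$ other than $4$ and $7$, the graph
$H$ is not a cycle. We show that $H$ is reduced.

\step{Step 1: flexible sides.}
Let $xy$ be a bridge with sides $A\ni x$ and $B\ni y$, where $y$ is a branch
vertex and $(A,x)$ is flexible. We claim that $|A|=4$ and that $B$ is not
exceptional.

If $B$ is exceptional, then $n\ge8$, and Lemma~\ref{lem:replace}(i) gives
$\sigma(H)\le(n+1)/3\le2n/5$, a contradiction. Suppose that $|A|=3j+1$ with
$j\ge2$. Since $y$ is a branch vertex, $\delta(B)\ge2$. So the graph $H'$ of
Lemma~\ref{lem:replace}(ii) is connected, has minimum degree at least two, and
has order $n-3(j-1)\ge7$. Hence $\eps(H')\le1$, and~\eqref{eq:induction} gives
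the contradiction
\[
 5\sigma(H)\le 2n-6(j-1)+1+5(j-1)\le2n .
\]

\step{Step 2: closed threads at a vertex of degree three.}
Let $v$ be a vertex of degree three on a closed $k$-thread. The third edge at $v$
lies in an open $\ell$-thread, whose other end we call $y$. We claim that
$k+\ell=3$.

Let $x$ be the neighbor of $y$ on the open thread, so that $x=v$ if $\ell=0$.
Then $xy$ is a bridge. Its side $A\ni x$ has order $a=k+\ell+1\ge3$ and has a
Hamiltonian path $L$ starting at $x$. Its other side $B$ satisfies
$\delta(B)\ge2$. If $a\equiv1\pmod3$, then $(A,x)$ is flexible by
Lemma~\ref{lem:flexible}(ii), and Step~1 gives $a=4$, as claimed.

Suppose that $a\equiv0\pmod3$. Lemma~\ref{lem:glue}, applied to $L$ and $B$,
gives $5\sigma(H)\le2n-a/3+\eps(B)$. This forces $a=3$ and $\eps(B)=2$. Then $A$
is a triangle and $B$ has a spanning $4$-cycle. So $H$ contains $B_3$ as a
spanning subgraph, a contradiction.

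Suppose that $a\equiv2\pmod3$, so that $a\ge5$. Let $S$ consist of the vertices
in positions $1,4,\ldots,a-1$ of $L$. Then $S$ dominates $L$, contains $x$, and
has size $(a+1)/3\le2a/5$. If $B$ is not exceptional, then Lemma~\ref{lem:glue}
and~\eqref{eq:induction} give $5\sigma(H)\le2n$. So $B$ is exceptional, say of
order $3j+1$. By Lemma~\ref{lem:rooted}(ii), the graph $B^y$, whose new vertex is
$x$, has an admissible set $S'$ of size $j+1$ containing $x$. By
Lemma~\ref{lem:glue}, the set $S\cup S'$ dominates $H$, and each branch vertex in
it other than $x$ has a witness. If $x$ is a branch vertex, then $x=v$ is
adjacent to the last vertex of $L$, so the vertex in position $a-1$ is a witness
of $x$. Thus $\sigma(H)\le(a+1)/3+j=n/3$, a contradiction.

\step{Step 3: proof of \textnormal{(R2)}.}
Let $T$ be a $k$-thread with $k\equiv0\pmod3$. When $k>0$, its inner vertices
form a path with an admissible set of size $k/3$.

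\medskip
\noindent\textbf{Case 1.} $T$ is closed and its end has degree three.
By Step~2, we have $k=3$ and $\ell=0$. So $T$ is a square.

\medskip
\noindent\textbf{Case 2.} $T$ is closed and its end has degree at least four, or
$T$ is open and $H-T$ is connected.
Then $H-T$ is connected and $\delta(H-T)\ge2$. If $k=0$, then $H-T$ is a spanning
subgraph of $H$ with fewer edges, and it is not exceptional because $H$ is not.
Hence $\sigma(H)\le\sigma(H-T)\le2n/5$, a contradiction.

If $k\ge3$, then Lemma~\ref{lem:glue} and~\eqref{eq:induction} give
$5\sigma(H)\le2n-k/3+\eps(H-T)$. Thus $k=3$, and $H-T$ has a spanning $4$-cycle.
The ends of $T$ are equal, opposite or consecutive on this cycle. Accordingly,
$H$ contains $B_1$, $B_2$ or $C_7$ as a spanning subgraph. So this case does not
occur.

\medskip
\noindent\textbf{Case 3.} $T$ is open and $H-T$ is disconnected.
Then $H-T$ has two components $F_1$ and $F_2$, both of minimum degree at least
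two. If neither is exceptional, then Lemma~\ref{lem:glue}
and~\eqref{eq:induction} give $5\sigma(H)\le2n-k/3\le2n$. We may therefore assume
that $F_1$ is exceptional.

Let $y$ be the end of $T$ in $F_2$, let $x$ be its neighbor on $T$, and let $A$
be the side of the bridge $xy$ that contains $x$. The pair $(A,x)$ arises from
$F_1$, rooted at the other end of $T$, by $k/3$ three-vertex extensions. By
Lemma~\ref{lem:flexible} it is flexible, so $|A|=4$ by Step~1. Hence $k=0$ and
$F_1$ has a spanning $4$-cycle. A chord of this cycle would be a $0$-thread as in
Case~2. So $F_1$ is a square, and $T$ is its stem.

\step{Step 4: proof of \textnormal{(R1)} and \textnormal{(R3)}.}
Let $xy$ be the stem of a square containing $x$. This square, rooted at $x$, is
flexible by Lemma~\ref{lem:flexible}(i). If $y$ also lay on a square, that square
would be the other side of $xy$. This side would then be exceptional, contrary to
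Step~1. So (R1) holds.

Let $v\in W$ have degree three and lie on a closed thread. In the notation of
Step~2, we have $(k,\ell)\in\{(2,1),(3,0)\}$. The second possibility would put
$v$ on a square. Hence $\ell=1$, which proves (R3).

\medskip
Thus $H$ is reduced, and Proposition~\ref{prop:reduced} contradicts the choice of
$H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:completion}

\begin{proof}[Proof of the upper bound]
Since $\delta(G)\ge3$, we have $\gst(G)=\sigma(G)$. Also $n\ne4$, because
$G\ne K_4$. By Theorem~\ref{thm:precise}, only the case $n=7$ remains.

In that case the degree sum is even, so some vertex $v$ has degree at least four.
Let $Y$ be the set of vertices that are neither equal nor adjacent to $v$. Then
$|Y|\le2$. If $|Y|\le1$, let $u$ be a neighbor of $v$ that dominates $Y$. If $Y$
consists of two adjacent vertices, let $u$ be one of them; it has a common
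neighbor with $v$. If $Y$ consists of two nonadjacent vertices, then each is
adjacent to at least three of the four neighbors of $v$, and we let $u$ be a
common neighbor of the two. In each case $\{u,v\}$ is a semitotal dominating set,
and $2=\lfloor14/5\rfloor$.
\end{proof}

\begin{proof}[Proof of sharpness]
We use three kinds of pieces, each with a distinguished \emph{link vertex}. The
graph $G$ is formed from disjoint pieces by joining their link vertices in a
path. Let $D$ be a semitotal dominating set of $G$.

For $t\ge2$, the piece $U_t$ consists of a clique of order $t$, two nonadjacent
vertices $a,a'$ joined to the whole clique, and a link vertex adjacent to $a$ and
$a'$. The set $D$ has at least two vertices in $U_t$. Indeed, it contains $a$,
$a'$ or a vertex of the clique, since the clique is dominated. Suppose that this
is its only vertex in $U_t$. If it is one of $a,a'$, then the other is not
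dominated. If it lies in the clique, then it has no witness.

The second piece is $K_4$, with any vertex as its link vertex. It contains at
least one vertex of $D$.

The third piece $R$ is the cubic graph with a triangle $t_1t_2t_3$, edges
$t_iy_i$ for $1\le i\le3$, and two vertices $x_1,x_2$ adjacent to all of
$y_1,y_2,y_3$. Its link vertex is $t_1$. We claim that no two vertices of $R$
dominate $R-t_1$, so that $D$ has at least three vertices in $R$. The pair
$\{x_1,x_2\}$ misses $t_2$. Any other pair that dominates $x_1$ and $x_2$
contains some $y_i$. Its second member must dominate the other two vertices
$y_j$, and so it is $x_1$ or $x_2$. Such a pair misses $t_2$ or $t_3$.

Now write $n=5k+r$ with $k\ge1$ and $0\le r\le4$. For $n\le7$, the graph $K_n$
attains the bound. For $n\ge8$, choose the pieces as follows.
\[
\begin{array}{c|l|c}
 r & \text{pieces} & \text{lower bound on }|D|\\
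\hline
 0,1,2 & k-1\text{ copies of }U_2\text{ and one }U_{2+r} & 2k\\
 3 & k-1\text{ copies of }U_2\text{ and one }R & 2k+1\\
 4 & k\text{ copies of }U_2\text{ and one }K_4 & 2k+1
\end{array}
\]
In each row, $G$ is connected, has order $n$, and has minimum degree at least
three. The last entry equals $\lfloor2n/5\rfloor$.
\end{proof}

\appendix
\section{The sets for the exceptional graphs}\label{app:check}

We prove Lemma~\ref{lem:rooted}. By Lemma~\ref{lem:glue}, adding edges preserves
both assertions, so we may assume that $F$ is one of the five graphs in
Definition~\ref{def:exceptional}. We identify $C_4$ with $Q$ and write
$C_7=c_0c_1\cdots c_6c_0$. For $x\in V(Q)$, let $\bar x$ be the opposite vertex
of $Q$. Let $y$ be the new vertex of $F^x$. Both $B_1$ and $B_2$ have an
automorphism that exchanges $p_1$ and $p_3$, so the following table covers all
pairs $(F,x)$ up to symmetry.

\begin{center}
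\begin{tabular}{llll}
\toprule
$F$ & $x$ & Set for (i) & Set for (ii)\\
\midrule
$C_4$ & any vertex & $\{x,\bar x\}$ & $\{y,\bar x\}$\\
$C_7$ & $c_0$ & $\{c_0,c_2,c_5\}$ & $\{y,c_2,c_5\}$\\
$B_1,B_2,B_3$ & a vertex of $Q$ & $\{x,\bar x,p_2\}$ & $\{y,\bar x,p_2\}$\\
$B_1,B_2$ & $p_2$ & $\{p_2,q_0,q_2\}$ & $\{y,q_0,q_2\}$\\
$B_1$ & $p_1$ & $\{p_1,q_0,q_2\}$ & $\{y,p_3,q_2\}$\\
$B_2$ & $p_1$ & $\{p_1,q_0,q_2\}$ & $\{y,p_3,q_0\}$\\
$B_3$ & a vertex of $P$ & $\{x,q_0,q_2\}$ & $\{y,p_1,q_2\}$\\
\bottomrule
\end{tabular}
\end{center}

Each set in the third column dominates $F$, and each set in the fourth column
dominates $F^x$. It remains to name the witnesses.

In the third column, two opposite vertices of $Q$ are witnesses of each other, as
are $c_0$ and $c_2$. In the third row $p_2$ has degree two and needs no witness.
In the last four rows, $q_0$ is a witness of $x$.

In the fourth column, the sets in rows one, two and five contain no branch
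vertex. In row three, if $\bar x$ is a branch vertex, then it is adjacent to
$p_1$ or $p_3$, so $p_2$ is a witness. In row four, $q_0$ and $q_2$ are witnesses
of each other. In rows six and seven, the only branch vertex in the set is $q_0$
and $p_1$, respectively, and $y$ is a witness of it.

Finally, (i) gives $5\sigma(F)\le5(j+1)=2|F|+(3-j)=2|F|+\eps(F)$. \qed

\end{document}
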